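\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sqr}{sq}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PPAD}{\ensuremath{\mathrm{PPAD}}}
\newcommand{\FIXP}{\ensuremath{\mathrm{FIXP}}}
\newcommand{\FIXPA}{\ensuremath{\mathrm{FIXP}_a}}
\newcommand{\BU}{\ensuremath{\mathrm{BU}}}
\newcommand{\HB}{\textup{\textsc{HairyBall}}}
\newcommand{\CONT}{\textup{\textsc{Continuation}}}

\newtheorem{theorem}{Theorem}
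\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Exact Fixed Points and the Hairy Ball Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Hairy Ball problem asks for a zero of a tangent vector field on
  a sphere of even dimension, where the field is computed by an
  algebraic circuit. Goldberg and Hollender proved that finding a
  point where the field is small is $\PPAD$-complete and that finding
  an exact zero is $\FIXP$-hard, leaving open whether the exact
  problem lies in $\FIXP$. We prove that it does. The exact problem is
  therefore $\FIXP$-complete, and finding a point close to a zero is
  $\FIXPA$-complete.

  More generally, we show that a system of equations can be solved
  exactly in $\FIXP$ whenever it comes with an admissible homotopy to
  a system whose solutions are listed and have nonzero signed
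  count. This is the real-valued counterpart of the theorem that
  End-of-Line with several known sources is in $\PPAD$. It also
  applies to the Lefschetz fixed point theorem and to finding an
  additional fixed point by an index argument.
\end{abstract}

\section{Introduction}
Equations with rational coefficients may have only irrational
solutions, as happens already for the equilibria of three-player
games~\cite{Nas51}. Solving them can then mean several things. A
\emph{weak} approximation is a point where the equations almost hold,
and a \emph{strong} approximation is a point close to a true
solution. One may also compare problems by reductions that carry
\emph{exact} solutions to exact solutions. For Brouwer's fixed point
theorem these three tasks lead to the class $\PPAD$ of
Papadimitriou~\cite{Pap94} and to the classes $\FIXPA$ and $\FIXP$ of
Etessami and Yannakakis~\cite{EY10}. The problems complete for $\FIXP$
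include three-player Nash equilibrium~\cite{EY10} and, by recent work,
Hylland--Zeckhauser equilibrium~\cite{LTY26} and autobidding
equilibria~\cite{HLY26}.

Many existence proofs count solutions with signs and show that the
total is not zero. In Brouwer's theorem the total is~1. We ask whether
arguments with other totals also lead to problems in $\FIXP$. The best
known such argument has total~2.

\subsection{The Hairy Ball Theorem}
Let $S^n \subset \RR^{n+1}$ be the Euclidean unit sphere.
\begin{theorem}[Poincar\'e, Brouwer]
  Let $n$ be even, and let $v\colon S^n \to \RR^{n+1}$ be continuous
  with $v(x)\cdot x=0$ for all $x$. Then $v(x)=0$ for some $x\in S^n$.
\end{theorem}
Goldberg and Hollender~\cite{GH21} studied the associated search
problems. They proved that weak approximation is $\PPAD$-complete. A
discretization of the field gives an instance of End-of-Line with
\emph{two} known sources, and the main step of their membership proof
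reduces End-of-Line with several known sources to the usual problem
with one. They also proved that computing an exact zero is
$\FIXP$-hard. Membership in $\FIXP$ was left open.

\subsection{Continuation}
The usual way to evaluate a signed count is the continuation method of
Leray and Schauder~\cite{LS34}. To show that $G_1\colon\RR^n\to\RR^n$
has a zero in a bounded region, one deforms it through functions
$G_\tau$ into a function $G_0$ whose zeros are known, making sure that
no zero meets the boundary of the region. If the signs of the Jacobian
determinants at the zeros of $G_0$ have a nonzero sum, called the
\emph{degree}, then $G_1$ has a zero. For the Hairy Ball theorem one
deforms the given field into a rotation, which vanishes only at the
two poles.

We write $\CONT$ for the search problem whose input is a circuit for
such a deformation together with the list of zeros of $G_0$, and whose
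solutions are the zeros of $G_1$ in the region
(Definition~\ref{DEF:Cont}). The listed zeros correspond to the known
sources and sinks of an End-of-Line instance.

\subsection{Exact versus Approximate Solutions}
\label{SEC:Example}
The discrete proof does not carry over to exact solutions. Even for
strong approximation it would need a grid of doubly exponentially
small mesh, whose points have no short names.

There is also a topological obstacle. For $c\in\CC$ with $|c|=1$, the
field $(z^2-c)\,\partial/\partial z$ extends to the Riemann sphere,
and its only zeros are the two square roots of $c$. Suppose that we
had self-maps $\Phi_c$ of a cube and decoding maps $p_c$ from the cube
to $\CC$, both jointly continuous, with $p_c(y)^2=c$ whenever
$\Phi_c(y)=y$. After a small perturbation of $\Phi$, the pairs $(c,y)$
with $\Phi_c(y)=y$ form a closed oriented 1-manifold. Its projection
to the circle of parameters has degree~1, because fixed point indices
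sum to~1. But the projection is uniformly close to $p^2$, so its
degree is even. Thus no reduction to Brouwer's theorem can be
continuous in the field. Our reduction gets around this by using that
the field has a short description with rational constants.

\subsection{Our Results}
Our main result answers the question left by Goldberg and Hollender.
\begin{theorem}
  \label{THM:HB}
  $\HB$ is $\FIXP$-complete, and its strong approximation problem is
  $\FIXPA$-complete.
\end{theorem}
The dimension is part of the input, and completeness is under the
SL-reductions of~\cite{EY10}. In particular, a vector field can be
turned in polynomial time into a three-player game such that an exact
zero of the field is obtained from any Nash equilibrium by selecting
coordinates and rescaling them affinely. Membership is a special case
of the following theorem.
\begin{theorem}
  \label{THM:Cont}
  $\CONT$ belongs to $\FIXP$.
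\end{theorem}
Since the zeros of $G_0$ are listed, the degree is bounded by the
length of the input. We make no claim about exponentially large
degrees.

We give two further applications. The Lefschetz fixed point theorem,
for maps given with a homotopy to a simplicial map, defines a
$\FIXP$-complete problem (Proposition~\ref{PROP:Lefschetz}). So does
the task of finding a new Brouwer fixed point, given fixed points
whose indices do not sum to~1 (Proposition~\ref{PROP:Another}).

\subsection{Comparison to previous work}
Our starting point is the proof by Batziou, Hansen and
H{\o}gh~\cite{BHH21} that strong approximation of consensus halving is
complete for the approximation version of the Borsuk-Ulam class $\BU$
of~\cite{DFMS21}. They take a constant whose existence follows from
compactness, bound it by quantifier elimination, and build it inside
the circuit by repeated squaring. This lets continuous agents perform
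what is in effect a discontinuous test. The device was used earlier
for equilibrium refinements~\cite{EHMS14}, and Koiran~\cite{Koi99}
used repeated squaring to construct generic points. We use it first to
turn compactness arguments about homotopies into circuits, and then to
make the discontinuous choice of Section~\ref{SEC:Example}.
In~\cite{BHH21,EHMS14} the device yields a strong approximation. To
get an exact solution we let the number being squared be a coordinate
of the fixed point, and force it to be zero.

Goldberg and Hollender merge several sources by following sets of
vertices instead of single vertices. The continuous analogue is the
symmetric power of a space, that is, the space of multisets of $k$
points. The formulas of Macdonald~\cite{Mac62} and Dold~\cite{Dol83}
suggest that a flow of total index $-k$ induces a flow of total index
$(-1)^k$ on the $k$th symmetric power. We do not rely on these
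formulas, and instead construct a homotopy to a system with a single
solution.

To compute on multisets we use Almgren's embedding by sorted
projections~\cite{Alm00,DS11}, which has also been studied in machine
learning~\cite{BHS22}. Almgren proved that its image is a Lipschitz
retract of the ambient space. Our main technical step is a retraction
that circuits of polynomial size can evaluate.

Finally, the results of Section~\ref{SEC:Homotopies} are circuit
versions of classical arguments behind Hopf's degree
theorem~\cite{Mil65}, and our use of auxiliary fixed point coordinates
to select a minimum follows Filos-Ratsikas, Hansen, H{\o}gh and
Hollender~\cite{FHHH21}.

\subsection{Organization of Paper}
Section~\ref{SEC:Prelim} contains the definitions and the bounds we
need from real algebraic geometry. Section~\ref{SEC:Homotopies} treats
homotopies and Section~\ref{SEC:Sym} treats symmetric powers. We prove
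Theorem~\ref{THM:Cont} in Section~\ref{SEC:Cont}, and derive
Theorem~\ref{THM:HB} and the other applications in
Section~\ref{SEC:HB}.

\section{Preliminaries}
\label{SEC:Prelim}
We write $\|x\|$ for the maximum norm and $|x|$ for the Euclidean
norm. Let $Q^n=[-1,1]^n$, and let $\clip\colon\RR^n\to Q^n$ truncate
every coordinate to $[-1,1]$.

\subsection{Algebraic Circuits}
Our circuits have gates $+,-,\ast,\div,\max,\min$ and rational
constants, whose bits count towards the size. A circuit computes a
function on a set $D$ if it never divides by zero on inputs
from~$D$. If $D$ is a box the function is Lipschitz, since by
compactness all gate values are bounded and all divisors are bounded
away from zero. Circuits of polynomial size can sort a list, and can
evaluate a continuous piecewise linear function of one variable given
by rational breakpoints and values. To \emph{construct} an object
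always means to compute it, or a circuit for it, in polynomial time.

\begin{lemma}
  \label{LEM:Division}
  From a circuit computing $F\colon D\to\RR^m$ one can construct a
  division-free circuit whose output at each $x\in D$ is a positive
  multiple of $F(x)$.
\end{lemma}
\begin{proof}
  Carrying a numerator and a denominator for every gate
  (see~\cite{EY10} and~\cite[Section~4.1]{BHH21}) gives division-free
  circuits $U_i,V_i$ with $V_i\neq0$ and $F_i=U_i/V_i$ on $D$. Output
  $U_iV_i\prod_{j\neq i}V_j^2$ for each $i$.
\end{proof}

\subsection{Search problems and \FIXP}
A real-valued search problem assigns to each instance, encoded as a
string, a set of real vectors as solutions. An \emph{SL-reduction}
maps instances to instances in polynomial time, and recovers a
solution $x$ from any solution $y$ of the new instance as
$x_i=\alpha_iy_{j(i)}+\beta_i$. The indices $j(i)$ and the rationals
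$\alpha_i,\beta_i$ must be computable in polynomial time from the
instance.

A problem is in $\FIXP$ if it SL-reduces to finding a fixed point of a
self-map of a nonempty convex polytope, where the polytope is given by
rational inequalities and the map by a circuit. The class is unchanged
if only cubes are allowed as domains. The class $\FIXPA$ consists of
the discrete problems that reduce in polynomial time to strong
approximation of a problem in $\FIXP$, with the precision given in
binary. An SL-reduction induces a polynomial time reduction between
the strong approximation problems. See~\cite{EY10} for these facts. As
usual, semantic conditions on an instance, such as the absence of
division by zero, are promises.

\subsection{The Hairy Ball and Continuation problems}
\begin{definition}
  An instance of $\HB$ is a circuit computing a function
  $v\colon S^n\to\RR^{n+1}$, where $n\geq2$ is even. The solutions are
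  the points $x\in S^n$ with $v(x)-(v(x)\cdot x)x=0$.
\end{definition}
For a tangent field the solutions are exactly its zeros. Taking the
tangential part avoids a promise of tangency.

In the continuation problem the region is described by the sign of an
additional function.
\begin{definition}
  A \emph{system} is a pair $(G,h)$ of functions $G\colon Q^n\to\RR^n$
  and $h\colon Q^n\to\RR$ given by circuits. A zero $x$ of $G$ is
  \emph{marked} if $h(x)\geq0$. The system is \emph{admissible} if
  every marked zero lies in the interior of $Q^n$ and has $h(x)>0$. A
  \emph{homotopy} is a family $(G_\tau,h_\tau)$ of admissible systems,
  computed by one circuit with input $(\tau,x)\in[0,1]\times Q^n$.
\end{definition}
Homotopies can be reversed. Two homotopies $\Gamma,\Gamma'$ with
$\Gamma_1=\Gamma'_0$ can be concatenated by the formula
$\Gamma_{\min(2\tau,1)}+\Gamma'_{\max(2\tau-1,0)}-\Gamma_1$.

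Our functions need not be differentiable, so we use a substitute for
the Jacobian.
\begin{definition}
  A nonsingular rational matrix $A$ is a \emph{model} of $G$ at a zero
  $a$ if, for all $x\neq a$ near $a$, the segment between $G(x)$ and
  $A(x-a)$ avoids~$0$. A \emph{start list} for a system is a list
  $(a_1,A_1),\dots,(a_r,A_r)$ in which $a_1,\dots,a_r$ are rational and
  are all the marked zeros, without repetition, and $A_i$ is a model
  at $a_i$. Its \emph{degree} is $\sum_i\sgn\det A_i$.
\end{definition}
A nonsingular rational derivative is a model. A model remains a model
when $G$ is multiplied by a positive function.

\begin{definition}
  \label{DEF:Cont}
  An instance of $\CONT$ is a homotopy $(G_\tau,h_\tau)$ together with
  a start list of nonzero degree for $(G_0,h_0)$. The solutions are
  the marked zeros of $(G_1,h_1)$.
\end{definition}
By rescaling, the cube $[-2,2]^n$ may be used in place of $Q^n$.

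\subsection{Tools from Real Algebraic Geometry}
By a \emph{formula} we mean a first-order formula $\Psi$ over the
reals with one block of quantifiers, existential or universal, whose
atoms compare values of circuits on their domains. Adding a quantified
variable for each gate turns the atoms into polynomial conditions of
degree at most~2. Quantifier elimination~\cite[Theorem~14.16]{BPR06}
then gives a fixed polynomial $q$ with the following property. If
$\Psi$ has length $|\Psi|$ and $K=2^{q(|\Psi|)}$, then $\Psi$ is
equivalent to a Boolean combination of sign conditions on nonzero
integer polynomials in its free variables, each of degree less than
$K$ and with coefficients of absolute value at most $2^{K-2}$.

The first lemma is the device of~\cite{BHH21,EHMS14}.
\begin{lemma}
  \label{LEM:Large}
  Given a formula $\Psi(M)$ that holds for all sufficiently large $M$,
  one can construct a circuit for a number $M\geq1$ for which it
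  holds.
\end{lemma}
\begin{proof}
  By Cauchy's bound none of the polynomials has a root in
  $[2^K,\infty)$, so $\Psi$ holds on this whole interval. We obtain
  $2^K$ from $2$ by squaring $q(|\Psi|)$ times.
\end{proof}
The circuit for $M$ may occur in a later formula. Each of our
reductions applies the lemma a bounded number of times, so all sizes
stay polynomial.

In the second lemma the number being squared is a variable.
\begin{lemma}
  \label{LEM:Curve}
  Given a formula defining a set $\cB\subseteq\RR^m$ with empty
  interior, one can construct a function $\gamma\colon[0,1/2]\to\RR^m$
  such that $\gamma(t)\in[0,t]^m$ for all $t$, and $\gamma(t)\notin\cB$
  for all $t>0$.
\end{lemma}
\begin{proof}
  Let $\gamma(t)=(t^K,t^{K^2},\dots,t^{K^m})$, which takes
  $mq(|\Psi|)$ squarings. The truth value of the formula is constant
  near a point where none of the polynomials vanishes. As $\cB$ has
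  empty interior, such a point is not in $\cB$. So let $P$ be one of
  the polynomials, let $t>0$, and put $u=t^K\leq2^{-K}$. Since
  $\deg P<K$, distinct monomials of $P$ give distinct powers of $u$ in
  $P(\gamma(t))=P(u,u^K,\dots,u^{K^{m-1}})$. If $u^d$ is the lowest
  power that occurs, then
  $|P(\gamma(t))|\geq u^d\bigl(1-2^{K-2}u/(1-u)\bigr)>0$.
\end{proof}

\section{Structural Properties of Homotopies}
\label{SEC:Homotopies}
We show that a homotopy from the simplest possible system gives a
Brouwer function, and that a system with a start list can be deformed
into a standard system that depends only on the degree.

\subsection{Relationship with \FIXP}
The \emph{trivial system} is given by $G(x)=x$ and $h(x)=1$. It has
the start list $(0,I)$, of degree~1.
\begin{proposition}
  \label{PROP:Brouwer}
  Let $(G^c_\tau,h^c_\tau)$ be homotopies on $Q^N$ that begin at the
  trivial system, computed by one circuit with an additional input
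  $c\in Q^n$. One can construct self-maps $\Phi_c$ of
  $Q^N\times[0,1]$, again computed by one circuit, such that at every
  fixed point $(y,\tau)$ of $\Phi_c$ the point $y$ is a marked zero of
  $(G^c_1,h^c_1)$.
\end{proposition}
\begin{proof}
  Put $b=h^c_\tau(y)-M\|G^c_\tau(y)\|$. The compact sets
  $\{(c,\tau,y): y\in\partial Q^N,\ b\geq0\}$ decrease as $M$ grows,
  and by admissibility their intersection is empty. Hence they are
  empty for large $M$, and Lemma~\ref{LEM:Large} provides such an
  $M$. Define
  \[
    \Phi_c(y,\tau)=\bigl(\clip(y-G^c_\tau(y)),\ \max(0,\min(1,\tau+b))\bigr).
  \]
  Let $(y,\tau)$ be a fixed point. If $\tau=0$, the first component
  gives $y=0$, and then $b=1$ contradicts the second. Thus $\tau>0$,
  which forces $b\geq0$. So $y$ is an interior point, and the first
  component gives $G^c_\tau(y)=0$. Now $h^c_\tau(y)=b\geq0$, so
  admissibility gives $b>0$, and therefore $\tau=1$.
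\end{proof}

\subsection{Change of Starting System}
\begin{lemma}
  \label{LEM:Glue}
  Let $(G,h)$ and $(G',h')$ be admissible systems with the same set
  $Z$ of marked zeros. Suppose that the segment between $G(x)$ and
  $G'(x)$ avoids $0$ for all $x\notin Z$ in an open neighborhood $U$
  of $Z$. Then one can construct a homotopy between the two systems.
\end{lemma}
\begin{proof}
  Let $h^*=\min(h,h')-M(\|G\|+\|G'\|)$. The compact sets
  $\{h^*\geq0\}$ decrease to $Z$ as $M$ grows, so they are eventually
  contained in $U$. Thus for large $M$ we have, for all $x\in Q^n$ and
  $s\in[0,1]$,
  \begin{equation}
    \label{EQ:Glue}
    (1-s)G(x)+sG'(x)=0 \ \text{ and } \ h^*(x)\geq0
    \quad\Longrightarrow\quad G(x)=G'(x)=0 .
  \end{equation}
  Choose such an $M$ by Lemma~\ref{LEM:Large}. Interpolate linearly
  from $(G,h)$ to $(G,h^*)$, then to $(G',h^*)$, and then to
  $(G',h')$. By $h^*\leq\min(h,h')$ and~\eqref{EQ:Glue}, every marked
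  zero along the way lies in $Z$. The points of $Z$ are interior, and
  $h$, $h'$ and $h^*$ are positive there.
\end{proof}

Let $\sn$ be the triangle wave with $\sn\theta=\theta$ on $[-1,1]$ and
$\sn(\theta+2)=-\sn\theta$, and let $\cs\theta=\sn(\theta+1)$. Then
$|\sn\theta|+|\cs\theta|=1$. The function $\sn$ has slope~1 where
$\cs$ is positive. Its zeros are $4\ZZ$, where $\cs=1$, and $2+4\ZZ$,
where $\cs=-1$. Write $x=(z,x')\in\RR\times\RR^{n-1}$. For $k\in\ZZ$,
the \emph{standard system of degree $k$} is
\[
  G(z,x')=(\sn\theta(z),\,x'),\qquad h(z,x')=\cs\theta(z),
  \qquad\text{where } \theta(z)=2+2k(z+1).
\]

\begin{proposition}
  \label{PROP:Standard}
  Suppose we are given an admissible system and a start list of degree
  $k$ whose points have distinct first coordinates. Then one can
  construct a homotopy from the standard system of degree $k$ to the
  given system.
\end{proposition}
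\begin{proof}
  Write $a_i=(z_i,a_i')$ with $z_1<\dots<z_r$. Let
  $\sigma_i=\sgn\det A_i$ and $k_i=\sigma_1+\dots+\sigma_i$, with
  $k_0=0$. Choose disjoint closed intervals $I_i\subset(-1,1)$ of
  positive rational length centered at the $z_i$. We define three
  auxiliary functions.

  First, let $\tilde\theta(z)=4\max(k_{i-1},k_i)+\sigma_i(z-z_i)$ on
  $I_i$. Let $\tilde\theta(-1)=2$ and $\tilde\theta(1)=4k+2$, and
  interpolate linearly elsewhere. Between $z_i$ and $z_{i+1}$ the
  function lies strictly between $4k_i$ and $4k_i+4$, and likewise on
  the two outer intervals. So it takes values in $4\ZZ$ exactly at the
  $z_i$, and $\sn\tilde\theta(z)=\sigma_i(z-z_i)$ on $I_i$.

  Second, let $b\colon[-1,1]\to(-1,1)^{n-1}$ be piecewise linear and
  equal to $a_i'$ on $I_i$.

  Third, the matrix $B_i=A_i\diag(\sigma_i,1,\dots,1)$ has positive
  determinant. Gaussian elimination writes it as a product of a signed
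  permutation matrix of determinant~1, two unipotent triangular
  matrices and a positive diagonal matrix. The first of these is a
  product of $O(n)$ quarter turns in coordinate planes. None of the
  resulting factors has a real eigenvalue $\leq0$, so each is joined
  to $I$ by a segment of nonsingular matrices. The product of these
  segments is a path $B_i(s)$ of nonsingular matrices from $I$ to
  $B_i$. Let $\beta_i\colon[-1,1]\to[0,1]$ be piecewise linear, equal
  to~1 near $z_i$ and to~0 outside $I_i$, and put
  $B(s,z)=\prod_iB_i(s\beta_i(z))$.

  With $\theta_s=(1-s)\theta+s\tilde\theta$, consider
  \[
    G_s(z,x')=B(s,z)\bigl(\sn\theta_s(z),\ x'-s\,b(z)\bigr),
    \qquad h_s(z,x')=\cs\theta_s(z).
  \]
  The waves are needed only on an interval of length $O(r+1)$, so this
  has a circuit of polynomial size. At a zero of $G_s$ we have
  $h_s=\pm1$ and $\|x'\|<1$, and $h_s=-1$ if $z=\pm1$. Hence this is a
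  homotopy. It begins at the standard system. For $s=1$ its marked
  zeros are the $a_i$, and $G_1(x)=A_i(x-a_i)$ near $a_i$. Since the
  $A_i$ are models, Lemma~\ref{LEM:Glue} joins $(G_1,h_1)$ to the
  given system.
\end{proof}

\section{Circuits for Symmetric Powers}
\label{SEC:Sym}
Let $X=(\RR^n)^k$. For $u,v\in X$ let
\[
  d(u,v)=\min_{\pi}\max_i\|u_i-v_{\pi(i)}\|,
\]
where $\pi$ ranges over permutations. This is a pseudometric, and
$d(u,v)=0$ means that $u$ and $v$ are equal as multisets. We want to
encode multisets by vectors and to decode \emph{every} vector to a
multiset. The points of a multiset cannot in general be ordered
continuously. Our decoder therefore outputs several tuples, each with
a bound on its error, and one of the bounds is always zero.

\begin{proposition}
  \label{PROP:Sym}
  Given $n$ and $k$ in unary, one can construct functions
  $\xi\colon X\to\RR^N$, $R_j\colon\RR^N\to X$ and
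  $\eta_j\colon\RR^N\to[0,\infty)$, for $j=1,\dots,J$, with the
  following properties.
  \begin{enumerate}[(a)]
  \item $\xi(0)=0$ and $\|\xi(u)-\xi(v)\|\leq d(u,v)/2$.
  \item For every $y$ there is an index $j^*$ with
    $\eta_{j^*}(y)=0$. For every such $j^*$ and every $j$ we have
    $d(R_j(y),R_{j^*}(y))\leq\eta_j(y)$. In particular the multiset
    $R(y)$ of points of $R_{j^*}(y)$ does not depend on the choice of
    $j^*$.
  \item $R(\xi(u))=u$ as multisets.
  \item There are rational linear maps $\Xi\colon X\to\RR^N$ and
    $D\colon\RR^N\to X$, computable in polynomial time, such that
    $D\Xi=I$, and $\xi=\Xi$ near every tuple
    $((z_1,0),\dots,(z_k,0))$ with $z_1<\dots<z_k$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  \emph{Encoding.} Let $J=nk^2$, $\delta=(J+1)^{-n}$ and
  $w_j=(1,j,\dots,j^{n-1})$. For any $x\in\RR^n$, fewer than $n$
  indices $j\leq J$ satisfy $|w_j\cdot x|<\delta\|x\|$. Indeed,
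  $w_j\cdot x$ is the value at $j$ of the polynomial with coefficient
  vector $x$, and Lagrange interpolation at $n$ such indices would
  give $\|x\|<n(J+1)^{n-1}\delta\|x\|\leq\|x\|$. Call $j$ \emph{good}
  for $u\in X$ if
  \[
    |w_j\cdot(u_i-u_{i'})|\geq\delta\|u_i-u_{i'}\|
    \quad\text{for all } i,i'.
  \]
  Since $2(n-1)\binom k2<J$, any two tuples have a common good index.

  Let $e_1,\dots,e_n$ be the unit vectors and $e_0=0$. For each
  $j\leq J$ and $0\leq\nu\leq n$, the block $\xi(u)_{j,\nu}$ is the
  list of the $k$ numbers $\frac\delta2(w_j+\delta e_\nu)\cdot u_i$ in
  increasing order. Thus $N=J(n+1)k$. Sorting does not increase
  distances in the maximum norm, and $w_j+\delta e_\nu$ has
  $\ell_1$-norm at most $1/\delta$. This gives~(a).

  Define linear maps $D_j\colon\RR^N\to X$ by
  $(D_jy)_{i,\nu}=2\delta^{-2}(y_{j,\nu,i}-y_{j,0,i})$. If $j$ is good
  for $u$, then an ordering of the points that sorts the numbers
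  $w_j\cdot u_i$ also sorts the numbers $(w_j+\delta e_\nu)\cdot u_i$,
  for every~$\nu$. Hence $D_j\xi(u)$ is a reordering of $u$. Using a
  common good index we get
  \begin{equation}
    \label{EQ:Inverse}
    d(u,v)\leq C\|\xi(u)-\xi(v)\|,\qquad\text{where } C=4\delta^{-2}.
  \end{equation}
  Let $\Xi$ be $\xi$ with the sorting omitted, and let $D=D_1$. The
  first entry of every $w_j+\delta e_\nu$ is positive, which
  gives~(d).

  \emph{Decoding.} For $y\in\RR^N$ let $E_j=\|\xi(D_jy)-y\|$ and
  $E=\min_jE_j$, and put $\rho=3CE$. Let $p_1,\dots,p_m$, where
  $m=Jk$, be the points of all the tuples $D_1y,\dots,D_Jy$. We move
  these points so that any two within distance $\rho$ come to
  coincide. In the complete graph on $\{1,\dots,m\}$ give the edge
  $\alpha\beta$ the length $\max(0,\|p_\alpha-p_\beta\|-\rho)$, and
  let $\Delta(\alpha,\beta)$ be the shortest path distance. The
  Floyd--Warshall algorithm is a $\{+,\min\}$-circuit for
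  $\Delta$. Define $\tilde p_\alpha\in\RR^n$ by
  \[
    \tilde p_{\alpha,\nu}=\min_\beta\bigl(p_{\beta,\nu}+\Delta(\alpha,\beta)\bigr).
  \]
  If $\|p_\alpha-p_\beta\|\leq\rho$, then $\Delta(\alpha,\beta)=0$ and
  so $\tilde p_\alpha=\tilde p_\beta$. Also
  $\Delta(\alpha,\beta)\geq\|p_\alpha-p_\beta\|-m\rho$ and
  $\Delta(\alpha,\alpha)=0$, so
  $\|\tilde p_\alpha-p_\alpha\|\leq m\rho$. Let $R_j(y)$ be the tuple
  $D_jy$ with every $p_\alpha$ replaced by $\tilde p_\alpha$, and let
  \[
    \eta_j(y)=9mC(E_j-E).
  \]

  To prove (b), let $E_{j^*}=E$. By~\eqref{EQ:Inverse} we have
  $d(D_jy,D_{j^*}y)\leq C(E_j+E)$. If $E_j\leq2E$ this is at most
  $\rho$. Matched points are then moved to the same place, so
  $d(R_j(y),R_{j^*}(y))=0$. If $E_j>2E$, then $E<E_j-E$, and
  \[
    d(R_j(y),R_{j^*}(y))\leq C(E_j+E)+2m\rho
    =C(E_j-E)+(2+6m)CE\leq\eta_j(y).
  \]
  To prove (c), let $y=\xi(u)$ and let $j$ be good for $u$. Then
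  $E_j=0$, so $\eta_j(y)=0$ and $\rho=0$. Hence $R_j(y)=D_jy$, which is
  a reordering of $u$.
\end{proof}

Suppose that $f\colon X\to\RR$ is $L$-Lipschitz with respect to
$d$. Then $f$ is a function of multisets, and (b) gives
\begin{equation}
  \label{EQ:Evaluate}
  f(R(y))=\min_j\bigl(f(R_j(y))+L\,\eta_j(y)\bigr).
\end{equation}
Thus circuits for $f$ and $L$ yield a circuit for $f\circ R$. Taking
$f=d(\cdot,u)$ for each fixed $u$ also shows that $R$ is continuous
with respect to $d$.

\section{Continuation}
\label{SEC:Cont}
In this section we prove Theorem~\ref{THM:Cont}.

\subsection{Overview of the Reduction}
We first arrange that the homotopy begins at the standard system of
degree $-k$, for some $k\geq1$, and ends at the target system shifted
by a parameter $c$. We then let $k$ points each take a very short step
along the field, and look for a multiset that is left unchanged. This
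gives a homotopy in dimension $N$, which can be extended so that it
begins at a system with a single marked zero. By
Section~\ref{SEC:Homotopies} we obtain a Brouwer function whose fixed
points encode multisets of solutions.

It remains to pick one point of the multiset. We take the point that
minimizes a linear function $\ell$, and let $(c,\ell)$ move along the
curve of Lemma~\ref{LEM:Curve}, so that there are no ties when
$t>0$. The parameter $t$ is in turn set to half the error of the
chosen point. This is consistent only if the error is zero.

\subsection{Preparing the Instance}
\paragraph{Separating the Start List.}
Choose a rational vector $w$ of $\ell_1$-norm less than~1 such that
the numbers $w\cdot a_i$ are distinct. A multiple of
$(1,j,\dots,j^{n-1})$ works for some $j\leq nr^2$, since each pair of
points excludes fewer than $n$ values of $j$. Add a new first variable
$x_0$, and give every $G_\tau$ the new first component
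$\pm(x_0-w\cdot x)$. The marked zeros become the points $(w\cdot x,x)$
for the old marked zeros $x$, and the model $A_i$ becomes
$\left(\begin{smallmatrix}\pm1&\mp w^{\mathsf T}\\0&A_i\end{smallmatrix}\right)$.
We choose the sign so that the degree is $-k$ with $k\geq1$. From now
on $n$ denotes the new dimension.

\paragraph{Scaling.}
By admissibility, $G_1$ has no zero on the compact set
$\{h_1=0\}\cup\{x\in\partial Q^n: h_1(x)\geq0\}$. By
Lemma~\ref{LEM:Large} we may multiply all $G_\tau$ by a positive
constant so that $\|G_1\|>1$ on this set. Call the resulting final
system $(F,\bar h)$. Then $(F-c,\bar h)$ is admissible for every
$c\in Q^n$. Our task is to find a marked zero of $(F,\bar h)$.

\paragraph{Extending the Homotopy.}
Precede the homotopy by that of Proposition~\ref{PROP:Standard}, and
follow it by $(F-sc,\bar h)$ for $s\in[0,1]$. We obtain homotopies
$(G^c_\tau,h_\tau)$ from the standard system of degree $-k$ to
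$(F-c,\bar h)$, computed by one circuit. Extend them to all
$x\in\RR^n$ by first applying $\clip$ to $x$. By
Lemma~\ref{LEM:Large}, construct $L\geq1$ such that all $G^c_\tau$ and
$h_\tau$ are $L$-Lipschitz in $x$, and put
\[
  \eps=\frac1{2kL}.
\]
At time $0$ we have $G^c_0(z,x')=(g(z),\clip x')$, where
$g(z)=\sn\theta(\clip z)$ and $\theta(z)=2-2k(z+1)$. The function
$h_0$ depends only on $z$, and $|g|+|h_0|=1$. The set where $h_0>0$
consists of $k$ open subintervals of $(-1,1)$. On each of them $g$
decreases from $1$ to $-1$ with slope $-2k$.

\subsection{Construction of the Symmetric Homotopy}
Let $T\colon X\to X$ be 2-Lipschitz and let $H\colon X\to\RR$ be
$L$-Lipschitz, both with respect to $d$. The \emph{lift} of $(T,H)$ is
the system on $Q^N$ given by
\[
  \hat G(y)=y-\xi(T(R(y))),\qquad \hat h(y)=H(R(y)).
\]
Applying~\eqref{EQ:Evaluate} to $H$ and to each coordinate of
$\xi\circ T$, we can construct the lift from circuits for $T$ and
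$H$. Call $u$ \emph{invariant} if $T(u)=u$ as multisets. If
$\hat G(y)=0$, then Proposition~\ref{PROP:Sym}(c) gives
$R(y)=T(R(y))$, and hence $y=\xi(R(y))$. Conversely, $\xi(u)$ is a
zero for every invariant $u$. So the marked zeros of the lift are
exactly the points $\xi(u)$ with $u$ invariant and $H(u)\geq0$.

We let $(T,H)$ run through three stages. Write $u_i=(z_i,u_i')$.
\begin{enumerate}[I.]
\item Number the points so that $z_1\leq\dots\leq z_k$. For $s$ going
  from $1$ to $0$, let
  \[
    T(u)_i=\Bigl(z_i-\eps g(z_i)+\frac{\eps s i}{2k},\ 0\Bigr),
    \qquad H(u)=\min_i h_0(u_i).
  \]
\item For $s$ going from $0$ to $1$, let
  \[
    T(u)_i=\bigl(z_i-\eps g(z_i),\ s(u_i'-\eps\clip u_i')\bigr),
    \qquad H(u)=\min_i h_0(u_i).
  \]
\item For $\tau$ going from $0$ to $1$, let
  \[
    T(u)_i=u_i-\eps G^c_\tau(u_i),\qquad H(u)=\min_i h_\tau(u_i).
  \]
\end{enumerate}
In Stage~I only the numbers $z_i$ have to be sorted, so all these maps
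have circuits. They have the required Lipschitz constants because
$\eps L\leq1/2$. Where two stages meet, they agree as maps of
multisets, so their lifts are equal. Only Stage~III depends on $c$.

\begin{lemma}
  \label{LEM:Admissible}
  The lifts form a homotopy. If $y$ is a marked zero of its final
  system, then every point of $R(y)$ is a marked zero of
  $(F-c,\bar h)$.
\end{lemma}
\begin{proof}
  Let $u$ be invariant with $H(u)\geq0$. We show that $H(u)>0$ and
  that all $u_i$ lie in $Q^n$. This proves admissibility, since then
  $\|\xi(u)\|\leq1/2$ by Proposition~\ref{PROP:Sym}(a).

  In Stage~III we use that a Lipschitz field has no short periodic
  orbits (cf.~\cite{Yor69}). Write $G=G^c_\tau$. There is a
  permutation $\pi$ with $u_{\pi(i)}=u_i-\eps G(u_i)$ for all
  $i$. Choose $i$ to maximize $\mu=\|G(u_i)\|$. For $j$ in the cycle
  of $\pi$ through $i$ we have $\|u_j-u_i\|\leq k\eps\mu$, and so
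  $\|G(u_j)-G(u_i)\|\leq\mu/2$. The vectors $G(u_j)$ sum to zero over
  the cycle. Averaging gives $\mu\leq\mu/2$, so $\mu=0$. Hence every
  $\clip u_i$ is a marked zero of $(G^c_\tau,h_\tau)$. It is therefore
  interior, so it equals $u_i$, and $h_\tau(u_i)>0$. For $\tau=1$ this
  also proves the second statement.

  In Stage~II the map $x'\mapsto s(x'-\eps\clip x')$ fixes $0$ and
  strictly decreases the norm of every other vector. Since
  $\max_i\|u_i'\|$ is unchanged by $T$, all $u_i'$ are zero. On such
  tuples $T$ agrees with the map of Stage~III for $\tau=0$, which we
  have treated.

  In Stage~I the function $z\mapsto z-\eps g(z)$ is increasing, so the
  first coordinates of $T(u)$ are again sorted. Thus $u$ is invariant
  if and only if
  \begin{equation}
    \label{EQ:StageOne}
    u_i'=0\quad\text{and}\quad g(z_i)=\frac{si}{2k}\qquad\text{for all } i .
  \end{equation}
  Then $|g(z_i)|\leq1/2$, and since $H(u)\geq0$ we get
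  $h_0(u_i)\geq1/2$. This implies $z_i\in(-1,1)$.
\end{proof}

The next lemma is the reason for making the degree negative.
\begin{lemma}
  \label{LEM:Single}
  The initial system of the lifted homotopy has exactly one marked
  zero, and one can construct a start list for it.
\end{lemma}
\begin{proof}
  Consider~\eqref{EQ:StageOne} with $s=1$ and $H(u)\geq0$. We have
  $z_1\leq\dots\leq z_k$ and $g(z_1)<\dots<g(z_k)$. Every $z_i$ lies
  in one of the $k$ intervals where $h_0>0$. As $g$ decreases on each
  of them, no interval contains two of the $z_i$. So $z_i$ is the
  unique point $z_i^*$ of the $i$th interval with $g(z_i^*)=i/(2k)$.
  Conversely, the tuple $u^*=((z_1^*,0),\dots,(z_k^*,0))$ is invariant
  and has $H(u^*)>0$. Hence the only marked zero is
  $y^*=\xi(u^*)=\Xi u^*$. It does not depend on $\eps$, and it is
  rational of polynomial bitsize.

  Let $P\colon X\to X$ keep the first coordinate of every point and
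  set the others to zero. We claim that $A=I-2\Xi PD$ is a model at
  $y^*$. It is nonsingular, since $D\Xi=I$ and $P^2=P$ give $A^2=I$.

  Let $V$ be the image of $\Xi$, and let $y$ be close to $y^*$. By
  continuity of $R$, the sorted tuple $T(R(y))$ is close to $u^*$, so
  $\xi(T(R(y)))\in V$ by Proposition~\ref{PROP:Sym}(d). Thus
  $\hat G(y)$ and $A(y-y^*)$ are both congruent to $y$ modulo
  $V$. Suppose that a convex combination of them is zero. Then
  $y\in V$, so $y=\Xi(u^*+v)=\xi(u^*+v)$ for the small vector
  $v=D(y-y^*)$. Hence $R(y)=u^*+v$, and since $g$ has slope $-2k$ near
  each $z_i^*$,
  \[
    \hat G(y)=\Xi\bigl((I-P)v-2k\eps Pv\bigr),\qquad
    A(y-y^*)=\Xi\bigl((I-P)v-Pv\bigr).
  \]
  As $\Xi$ is injective, a convex combination of these vanishes only
  if $v=0$, that is, $y=y^*$.
\end{proof}

\subsection{Reduction and Correctness}
By negating one component of $\hat G$ throughout, if necessary, we may
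assume that the start list of Lemma~\ref{LEM:Single} has
degree~1. Proposition~\ref{PROP:Standard} joins the standard system of
degree~1 on $Q^N$ both to the initial lifted system and to the trivial
system. We may therefore extend the lifted homotopy so that it begins
at the trivial system. Proposition~\ref{PROP:Brouwer} and
Lemma~\ref{LEM:Admissible} now give self-maps $\Phi_c$ of
$Q^N\times[0,1]$ such that, for all $c\in Q^n$,
\begin{equation}
  \label{EQ:Multiset}
  \Phi_c(y,\tau)=(y,\tau)\quad\Longrightarrow\quad
  p\in Q^n,\ \ F(p)=c\ \text{ and }\ \bar h(p)>0
  \ \text{ for all } p\in R(y).
\end{equation}

\paragraph{Breaking Ties.}
Let $\cB$ be the set of pairs $(c,\ell)\in\RR^n\times\RR^n$ for which
there are distinct $p,p'\in Q^n$ with $F(p)=F(p')=c$ and
$\ell\cdot p=\ell\cdot p'$. It is defined by an existential
formula. The map $F$ is semialgebraic, so an infinite fiber has
dimension at least~1. Since the domain has dimension $n$, the values
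$c$ with an infinite fiber form a semialgebraic set of dimension less
than~$n$. For any other $c$, the vectors $\ell$ with $(c,\ell)\in\cB$
lie in finitely many hyperplanes. So $\cB$ has measure zero, and hence
empty interior. Let $\gamma(t)=(c(t),\ell(t))$ be the curve given by
Lemma~\ref{LEM:Curve}.

\paragraph{The Brouwer Function.}
The variables are $(y,\tau)\in Q^N\times[0,1]$, a probability vector
$\pi$ indexed by the pairs $(j,i)$ with $j\leq J$ and $i\leq k$, a
point $x\in Q^n$, and $t\in[0,1/2]$. Their domain is a convex
polytope. Define scores and gains by
\[
  S_{ji}=\ell(t)\cdot R_j(y)_i+n\,\eta_j(y),\qquad
  \bar S=\sum_{j,i}\pi_{ji}S_{ji},\qquad
  g_{ji}=\max(0,\bar S-S_{ji}).
\]
The function output by the reduction updates all variables
simultaneously as follows.
\begin{align*}
  (y,\tau)&\ \mapsto\ \Phi_{c(t)}(y,\tau),\\
  \pi_{ji}&\ \mapsto\ (\pi_{ji}+g_{ji})\big/\bigl(1+\textstyle\sum_{j',i'}g_{j'i'}\bigr),\\
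  x&\ \mapsto\ \clip\bigl(\textstyle\sum_{j,i}\pi_{ji}R_j(y)_i\bigr),\\
  t&\ \mapsto\ \tfrac12\min\bigl(1,\max(\|F(x)\|,-\bar h(x))\bigr).
\end{align*}
The second line is Nash's map~\cite{Nas51}. The circuit is defined on
the whole polytope and maps it to itself.

\begin{lemma}
  \label{LEM:Exact}
  At every fixed point, $t=0$ and $x$ is a marked zero of
  $(F,\bar h)$.
\end{lemma}
\begin{proof}
  Some pair in the support of $\pi$ has score at least $\bar S$, and
  hence gain zero. The update of that coordinate shows that all gains
  are zero. So all scores are at least $\bar S$, and $\pi$ is
  supported on pairs of minimum score.

  Let $\mu$ be the minimum of $\ell(t)\cdot p$ over $p\in R(y)$. By
  Proposition~\ref{PROP:Sym}(b), the point $R_j(y)_i$ is within
  distance $\eta_j(y)$ of a point of $R(y)$. The $\ell_1$-norm of
  $\ell(t)$ is at most $n/2$, so $S_{ji}\geq\mu+\frac n2\eta_j(y)$.
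  The score $\mu$ is attained by a pair with $\eta_j(y)=0$. Hence for
  every pair in the support of $\pi$ we have $\eta_j(y)=0$, and
  $R_j(y)_i$ is a point $p$ of $R(y)$ with $\ell(t)\cdot p=\mu$.

  Suppose that $t>0$. Then $\gamma(t)\notin\cB$, so
  by~\eqref{EQ:Multiset} there is only one such point $p$, and
  $x=p$. Therefore $\bar h(x)>0$ and $\|F(x)\|=\|c(t)\|\leq t$. The
  update of $t$ gives $t\leq t/2$, a contradiction. So $t=0$, and the
  same update now gives $F(x)=0$ and $\bar h(x)\geq0$.
\end{proof}

\paragraph{Mapping back a Solution.}
By Lemma~\ref{LEM:Exact}, deleting the added first coordinate from $x$
gives a solution of the original instance. This is a projection of the
fixed point, so the reduction is an SL-reduction. Theorem~\ref{THM:Cont}
follows. \qed

\section{The Hairy Ball Problem and Further Applications}
\label{SEC:HB}

\subsection{Proof of Theorem~\ref{THM:HB}}
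Let $\Omega$ be the $n\times n$ block diagonal matrix with blocks
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. It is
skew-symmetric and has determinant~1.

\paragraph{Membership.}
By Lemma~\ref{LEM:Division} we may assume that $v$ is defined on all
of $\RR^{n+1}$, without changing the solutions. Let
$\Omega_0=\diag(0,\Omega)$ and $v_\tau(x)=(1-\tau)\Omega_0x+\tau v(x)$.
On $[-2,2]^{n+1}$ put
\[
  G_\tau(x)=|x|^2v_\tau(x)-(v_\tau(x)\cdot x)x+(|x|^2-1)x,
  \qquad h_\tau(x)=|x|^2-\tfrac12 .
\]
Since $G_\tau(x)\cdot x=(|x|^2-1)|x|^2$, a zero is either the origin,
which is not marked, or a unit vector. So this is a homotopy, and the
marked zeros of its final system are the solutions of the $\HB$
instance. We have $G_0(x)=|x|^2\Omega_0x+(|x|^2-1)x$, with marked
zeros $(\pm1,0,\dots,0)$. At both, the derivative is $\diag(2,\Omega)$.
This is a start list of degree~2, and Theorem~\ref{THM:Cont} applies.

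\paragraph{Hardness.}
This is due to Goldberg and Hollender~\cite{GH21}, and we include a
short proof. Start from a Brouwer function on a cube of dimension
$n$. Add a coordinate if necessary to make $n$ even, rescale the cube
to $[-\frac1{2n},\frac1{2n}]^n$, and extend the function to $\RR^n$ by
truncating its input. The resulting function $f$ has $|f(x)|\leq1/2$
everywhere. For $(x_0,x)\in S^n$ let
\[
  v(x_0,x)=\Bigl(-x_0\,x\cdot(f(x)-x),\ \
  x_0^2(f(x)-x)+\max(0,|x|^2-\tfrac14)\,\Omega x\Bigr).
\]
This field is tangent. Consider a zero of it. If $|x|>1/2$, then
$x\cdot(f(x)-x)<0$, so the first component gives $x_0=0$, and then the
second is nonzero. Hence $|x|\leq1/2$. Now $x_0\neq0$, and the second
component gives $f(x)=x$.

Both reductions are SL-reductions, so the statement about strong
approximation follows as well. \qed

\subsection{The Lefschetz Fixed Point Theorem}
Let $\cK$ be a simplicial complex on $\{1,\dots,n\}$, given by the
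list of its nonempty faces. Its realization $|\cK|\subset\RR^n$
consists of the probability vectors supported on a face. A simplicial
self-map $\varphi$ acts linearly on $\RR^n$ by
$e_i\mapsto e_{\varphi(i)}$. By the Hopf trace formula, its Lefschetz
number is
\[
  \Lambda(\varphi)=\sum_{\sigma\in\cK:\ \varphi(\sigma)=\sigma}
  (-1)^{\dim\sigma}\sgn(\varphi|_\sigma).
\]
For the identity map this is the Euler characteristic.

\begin{proposition}
  \label{PROP:Lefschetz}
  The following problem is $\FIXP$-complete. Given $\cK$ and $\varphi$
  with $\Lambda(\varphi)\neq0$, and a circuit for self-maps $f_\tau$
  of $|\cK|\times Q^m$, $\tau\in[0,1]$, with $f_0(x,z)=(\varphi x,0)$,
  find a fixed point of $f_1$.
\end{proposition}
\begin{proof}
  For hardness let $\cK$ be a point and $f_\tau=\tau f$, for a Brouwer
  function $f$ on $Q^m$.

  For membership let $\sqr(x)=(x_1^2,\dots,x_n^2)/|x|^2$. This map
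  preserves supports, so the segment from $\sqr(x)$ to $x$ stays in
  $|\cK|$. After extending the family we may thus assume that
  $f_0(x,z)=(\varphi\sqr(x),0)$. For $x\in\RR^n$ put
  \[
    \lambda(x)=\min_{\sigma\in\cK}\max\bigl(\{0\}\cup\{x_i:i\notin\sigma\}\bigr),
    \qquad p(x)_i=\max(0,x_i-\lambda(x)),
    \qquad \omega(x)=\sum_ip(x)_i .
  \]
  The support of $p(x)$ is contained in a face, and $p(x)=x$ on
  $|\cK|$. On $[-2,2]^{n+m}$ let
  \[
    G_\tau(x,z)=(x,z)-f_\tau\bigl(p(x)/\omega(x),\clip z\bigr),
    \qquad h_\tau(x,z)=\omega(x)-\tfrac12 .
  \]
  The function $G_\tau$ is defined wherever $h_\tau\geq0$, and
  Lemma~\ref{LEM:Division} extends it to the cube without changing
  marked zeros or models. The marked zeros are the fixed points of
  $f_\tau$. They are interior and have $h_\tau=1/2$, so this is a
  homotopy.

  Suppose that $x=\varphi\sqr(x)$ has support $\sigma$. Then $\varphi$
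  permutes $\sigma$, and comparing largest coordinates gives
  $|x|^2=\max_ix_i$. So $x$ is the barycenter $b$ of
  $\sigma$. Conversely, the barycenter of every face with
  $\varphi(\sigma)=\sigma$ is fixed. Let $W$ be the space of vectors
  supported on $\sigma$ with coordinate sum zero, and let $P_W$ be the
  orthogonal projection onto it. For small $v$ we have
  $\lambda(b+v)=O(\|v\|)$. Hence $p(b+v)_i$ equals
  $b_i+v_i-\lambda(b+v)$ for $i\in\sigma$, and is $O(\|v\|)$
  otherwise. Since $P_W$ annihilates vectors that are constant on
  $\sigma$, expanding the squares gives
  $\sqr(p(b+v))=b+2P_Wv+O(\|v\|^2)$. So $\diag(I-2\varphi P_W,I)$ is
  the derivative of $G_0$ at $(b,0)$. Its determinant is that of
  $I-2\varphi$ on $W$. As $\varphi$ acts orthogonally on $W$, the maps
  $sI-2\varphi$ are nonsingular there for $s\in[0,1]$. The sign of the
  determinant is therefore that of $\det(-\varphi|_W)$, which is
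  $(-1)^{\dim\sigma}\sgn(\varphi|_\sigma)$. We obtain a start list of
  degree $\Lambda(\varphi)$, and Theorem~\ref{THM:Cont} applies.
\end{proof}

\subsection{Finding Another Fixed Point}
\begin{proposition}
  \label{PROP:Another}
  The following problem is $\FIXP$-complete. Given a circuit for
  $f\colon Q^n\to Q^n$, distinct rational fixed points
  $a_1,\dots,a_r$, and models $A_i$ of $x-f(\clip x)$ at these points
  with $\sum_i\sgn\det A_i\neq1$, find a fixed point that is not
  listed.
\end{proposition}
\begin{proof}
  The case $r=0$ is the Brouwer problem, so it remains to prove
  membership for $r\geq1$. The listed fixed points are isolated. By
  Lemma~\ref{LEM:Large} we can construct $M$ such that
  $b(x)=1-M\min_i\|x-a_i\|$ is negative at all other fixed points. Let
  $\chi(z)=\max(0,\min(1,2z))$. For $(x,z)\in[-2,2]^{n+1}$ let
  $h(x,z)=\max(z,b(x))$ and
  \[
    G(x,z)=\Bigl(x-\bigl(1-(1-\tau)\chi(z)\bigr)f(\clip x),\ \
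    z^2-1+2s\max(0,b(x))\Bigr).
  \]
  First let $\tau$ go from $0$ to $1$ with $s=0$, and then let $s$ go
  from $0$ to $1$ with $\tau=1$. All zeros lie in $Q^{n+1}$. In the
  first part the marked zeros are the zeros with $z=1$ and the points
  $(a_i,-1)$. In the second part they are the points $(x,1)$ with $x$
  an unlisted fixed point, and the points $(a_i,z)$ with
  $z^2=1-2s$. All of them have $h=1$, so this is a homotopy. At its
  end only the unlisted fixed points remain. At its beginning the
  marked zeros are $(0,1)$, with model $\diag(I,2)$, and the points
  $(a_i,-1)$, with models $\diag(A_i,-2)$. The degree is
  $1-\sum_i\sgn\det A_i\neq0$, and Theorem~\ref{THM:Cont} applies.
\end{proof}

For example, the Nash equilibria of a game in strategic form are the
fixed points of the map that adds the vector of expected payoffs to a
profile and projects the result onto the product of the strategy
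simplices. This map has a circuit of polynomial
size~\cite[Lemmas~4.5 and~4.6]{EY10}. It is constant near a strict
pure equilibrium, so $I$ is a model there. Hence, given a game and two
or more strict pure equilibria, finding a further exact equilibrium is
in $\FIXP$.

\begin{thebibliography}{DFMS21}

\bibitem[Alm00]{Alm00} F.~J. Almgren, Jr.
\emph{Almgren's Big Regularity Paper}. World Scientific, 2000.

\bibitem[BHH21]{BHH21} E.~Batziou, K.~A. Hansen and K.~H{\o}gh.
Strong approximate consensus halving and the Borsuk-Ulam theorem.
In \emph{ICALP}, 2021.

\bibitem[BHS22]{BHS22} R.~Balan, N.~Haghani and M.~Singh.
Permutation invariant representations with applications to graph deep
learning. arXiv:2203.07546, 2022.

\bibitem[BPR06]{BPR06} S.~Basu, R.~Pollack and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}. Second edition,
Springer, 2006.

\bibitem[DFMS21]{DFMS21} A.~Deligkas, J.~Fearnley, T.~Melissourgos and
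P.~G. Spirakis. Computing exact solutions of consensus halving and the
Borsuk-Ulam theorem. \emph{J. Comput. Syst. Sci.} 117, 2021.

\bibitem[Dol83]{Dol83} A.~Dold. Fixed point indices of iterated maps.
\emph{Invent. Math.} 74, 1983.

\bibitem[DS11]{DS11} C.~De~Lellis and E.~Spadaro. $Q$-valued functions
revisited. \emph{Mem. Amer. Math. Soc.} 211, 2011.

\bibitem[EHMS14]{EHMS14} K.~Etessami, K.~A. Hansen, P.~B. Miltersen and
T.~B. S{\o}rensen. The complexity of approximating a trembling hand
perfect equilibrium of a multi-player game in strategic form.
In \emph{SAGT}, 2014.

\bibitem[EY10]{EY10} K.~Etessami and M.~Yannakakis. On the complexity
of Nash equilibria and other fixed points. \emph{SIAM J. Comput.}
39(6), 2010.

\bibitem[FHHH21]{FHHH21} A.~Filos-Ratsikas, K.~A. Hansen, K.~H{\o}gh
and A.~Hollender. FIXP-membership via convex optimization: games,
cakes, and markets. In \emph{FOCS}, 2021.

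\bibitem[GH21]{GH21} P.~W. Goldberg and A.~Hollender. The Hairy Ball
problem is PPAD-complete. \emph{J. Comput. Syst. Sci.} 122, 2021.
Preliminary version in \emph{ICALP}, 2019.

\bibitem[HLY26]{HLY26} Y.~Huang, Z.~Liu and Y.~Yan. On the complexity
of exact autobidding equilibria. arXiv:2611.04475, 2026.

\bibitem[Koi99]{Koi99} P.~Koiran. The real dimension problem is
$\mathrm{NP}_{\RR}$-complete. \emph{J. Complexity} 15(2), 1999.

\bibitem[LS34]{LS34} J.~Leray and J.~Schauder. Topologie et
\'equations fonctionnelles. \emph{Ann. Sci. \'Ecole Norm. Sup.} 51,
1934.

\bibitem[LTY26]{LTY26} Z.~Liu, Y.~Tao and Y.~Yan. Settling the
complexity of Hylland--Zeckhauser equilibria. arXiv:2606.06317, 2026.

\bibitem[Mac62]{Mac62} I.~G. Macdonald. The Poincar\'e polynomial of a
symmetric product. \emph{Proc. Cambridge Philos. Soc.} 58, 1962.

\bibitem[Mil65]{Mil65} J.~Milnor. \emph{Topology from the
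Differentiable Viewpoint}. University Press of Virginia, 1965.

\bibitem[Nas51]{Nas51} J.~Nash. Non-cooperative games.
\emph{Ann. of Math.} 54(2), 1951.

\bibitem[Pap94]{Pap94} C.~H. Papadimitriou. On the complexity of the
parity argument and other inefficient proofs of existence.
\emph{J. Comput. Syst. Sci.} 48(3), 1994.

\bibitem[Yor69]{Yor69} J.~A. Yorke. Periods of periodic solutions and
the Lipschitz constant. \emph{Proc. Amer. Math. Soc.} 22, 1969.

\end{thebibliography}
\end{document}
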